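\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\C}{{\mathfrak C}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\ot}{\otimes}
\newcommand{\otc}{\otimes_{\C}}
\newcommand{\RBimod}{R\mbox{-}\mathsf{Bimod}}
\newcommand{\ModR}{\mathsf{Mod}\mbox{-}R}
\newcommand{\comodL}{\mathsf{comod}\mbox{-}L}
\newcommand{\Rig}{\mathsf{Rig}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\coend}{\mathsf{Coend}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
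\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\db}{\mathrm{db}}

\begin{document}

\title{Monoidal categories as categories of rigid bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every small abelian monoidal category with exact tensor product is
equivalent, by an exact monoidal functor, to the category of all bimodules over
some ring which are finitely generated and projective as right modules. For a
rigid category with simple unit the ring can be chosen simple. If exactness is
not required, the monoidal categories obtained in this way are precisely the
essentially small additive idempotent complete ones.
\end{abstract}
\maketitle

\section*{Introduction}

Tannaka-Krein theory recovers a group, or an object resembling a group, from a
monoidal category together with a fiber functor. To apply it to an abstract
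category one must first find a fiber functor. For symmetric categories in
characteristic zero this problem was solved by Deligne \cite{deligne} and, in
the $C^*$-setting, by Doplicher and Roberts \cite{dr}.

In the absence of a symmetry the natural target is the category of bimodules
over a noncommutative ring $R$. Hayashi \cite{hayashi} constructed such functors
for finite semisimple categories. Ph\`ung H\^o Hai \cite{hai1}, looking for a
monoidal version of the Freyd-Mitchell theorem, showed that a small abelian
monoidal category with exact tensor product has a right exact monoidal embedding
into bimodules, and that a rigid one has an exact embedding. In \cite{hai2} he
developed the corresponding duality. It applies to functors whose values are
\emph{left rigid} bimodules, that is, bimodules which are finitely generated
(f.g.) and projective as right modules. It presents each locally finite rigid
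abelian category as a category of comodules over a Hopf algebroid. The duality
was extended by Szlach\'anyi \cite{szl} and Sch\"appi \cite{schaeppi}, and
Szlach\'anyi also constructed fiber functors on additive categories with bounded
fusion and weak kernels.

These results leave three questions. Does every abelian monoidal category with
exact tensor product have a fiber functor, that is, an exact faithful monoidal
functor with left rigid values? Can this functor be full, like the
Freyd-Mitchell embedding? Can its image be the whole category $\Rig(R)$ of left
rigid bimodules? The last question is a kind of inverse Galois problem. The
monoidal category $\Rig(R)$ records the center, the Picard group and the outer
derivations of $R$, and every fiber functor over $R$ passes through it. One asks
which monoidal categories arise as this invariant.

The closest results come from operator algebras and concern semisimple unitary
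categories. These embed fully into the bimodules over a factor
\cite{yamagami,bhp}. The representation categories of second countable compact
groups \cite{fv} and the unitary fusion categories \cite{fr} occur as the
category of all finite index bimodules over a $\mathrm{II}_1$ factor.

We answer all three questions affirmatively, with no assumption of
semisimplicity, rigidity or finiteness (Theorem \ref{thm_main}):

\smallskip
\emph{For every small abelian monoidal category $\C$ with exact tensor product
there are a ring $R$ and an exact, fully faithful monoidal functor
$\C\to\RBimod$ whose essential image is $\Rig(R)$.}
\smallskip

The hypothesis on the tensor product is necessary. If $\C$ is rigid with simple
unit, then $R$ can be chosen simple (Theorem \ref{thm_rigid}). The same
construction determines all the categories $\Rig(R)$: they are exactly the
essentially small additive idempotent complete monoidal categories (Theorem
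\ref{thm_additive}). This can be regarded as a monoidal counterpart of Corner's
realization of rings as endomorphism rings \cite{corner}.

The proof has two parts. First we construct a fiber functor by letting $\C$ act
on injective functors $\C\to\Ab$. Then we enlarge the base ring, compatibly with
this action, by generators $u_\alpha,v_\beta$ and relations
$u_\alpha v_\beta=c(\alpha,\beta)$, where $c$ is one of Shelah's strong colorings
\cite{shelah}. A homomorphism $\theta:R\to M_n(R)$ has the same shape on many of
the generators, while the products of these generators take all possible values.
This forces $\theta$ to be given by a single linear formula, and the formula
turns out to be a coaction of the coring reconstructed in \cite{hai2}. The idea
of using colorings to restrict endomorphisms is taken from Shelah and Stepr\=ans
\cite{ss}. No axioms beyond ZFC are used. The rings obtained are uncountable, and
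we do not address whether a countable category can be realized over a countable
ring.

Section 1 contains the duality for corings in the form we need, the existence of
fiber functors, and the tools for extending them. In Section 2 we construct the
ring $R$, determine its left rigid bimodules and deduce the theorems.

\section{Fiber functors and their extensions}

The main new result of this section is Proposition \ref{pro_start}. The other
subsections adapt known material, whose sources are indicated as we go.

Rings are associative and unital. Functors are additive, tensor products are
biadditive, and monoidal functors are strong. We denote by $\C$ a small additive
monoidal category, which we may assume strict, and by $I$ its unit. The symbol
$\Hom_R$ refers to right $R$-modules. We work over $\mathbb Z$; linearity over a
commutative ring will come for free (see Subsection \ref{sec_main}).

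\subsection{Tannaka-Krein duality for corings}\label{sec_coring}

For a contravariant functor $G$ and a covariant functor $G'$ from $\C$ to $\Ab$,
let $G\otc G'$ be the quotient of $\bigoplus_XG(X)\ot_{\mathbb Z}G'(X)$ by the
relations $gh\ot g'=g\ot hg'$, where $h$ runs over the morphisms of $\C$.

Let $\F:\C\to\ModR$ be a functor with f.g.\ projective values, and let
$$L=\coend(\F)=\Hom_R(\F-,R)\otc\Hom_R(R,\F-)$$
be its $R$-coring \cite[Subsection 2.1]{hai2}. For f.g.\ projective modules
$H,H'$ we have
\begin{align*}
\Hom_R(H,H'\ot_RL)&=\Hom_R(\F-,H')\otc\Hom_R(H,\F-),\\
\Hom_R(H,H'\ot_RL\ot_RL)&=\Hom_R(\F-,H')\otc\Hom_R(\F-,\F-)\\
&\hspace{4cm}\otc\Hom_R(H,\F-).
\end{align*}
In this notation the coproduct is $\Delta(a\ot b)=a\ot1\ot b$, the counit is
$\varepsilon(a\ot b)=ab$, and the coaction on $\F(X)$ is $1\ot1$. We write
$\comodL$ for the category of right $L$-comodules which are f.g.\ projective over
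$R$.

\begin{pro}\label{pro_descent}
The functor $\C\to\comodL$ induced by $\F$ is an equivalence in each of the
following cases:
\begin{enumerate}
\item $\C$ is abelian, and $\F$ is exact and faithful;
\item $\C$ is idempotent complete, and the maps $\C(X,Y)\to\Hom_R(\F X,\F Y)$
have additive left inverses $E$ which are natural in $X$ and $Y$.
\end{enumerate}
\end{pro}

Case (i) is the usual argument with Beck's theorem, cf.\
\cite{deligne,szl,schaeppi}. Case (ii) is a form of descent along split ring
extensions, cf.\ \cite{jt}.

\begin{proof}
(i) Let $\Ind\C$ be the Grothendieck category of left exact contravariant
functors $\C\to\Ab$. The functor $\widehat\F(G)=G\otc\F$ is the extension of $\F$
to $\Ind\C$ which commutes with filtered colimits, and it is exact. It has the
right adjoint $H\mapsto\Hom_R(\F-,H)$, and the comonad of this adjunction is
$-\ot_RL$.

Suppose that $G=\varinjlim X_i$ is a filtered colimit with $X_i\in\C$ and
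$\widehat\F(G)=0$. As $\F(X_i)$ is finitely generated, $\F$ kills some transition
map $X_i\to X_j$. This map is then zero, so $G=0$. Thus $\widehat\F$ is exact and
faithful, and Beck's theorem identifies $\Ind\C$ with the category of all
$L$-comodules.

If $\widehat\F(G)$ is finitely generated, some $X\to G$ with $X\in\C$ becomes
surjective under $\widehat\F$, and is therefore an epimorphism. If
$\widehat\F(G)$ is also projective, the same applies to the kernel of $X\to G$.
Hence $G$ is the cokernel of a morphism in $\C$.

(ii) The functor $\F$ is faithful, and we omit it when writing morphisms. A map
$f:\F X\to\F Y$ is colinear if and only if $f\ot1=1\ot f$. Applying
$g\ot g'\mapsto E(g)g'$ gives $f=E(f)$. This proves fullness.

Let $H\in\comodL$. Since $\C$ has finite direct sums, the coaction is a single
tensor $\delta=a\ot b$ with $a:\F Y\to H$ and $b:H\to\F Y$. The comodule axioms
read
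$$ab=1,\qquad a\ot ba\ot b=a\ot1\ot b.$$
Put $e=E(ba)$. Apply to the second equation the two maps
$$a'\ot g\ot b'\mapsto E(ba')\,g\,E(b'a),\qquad
a'\ot g\ot b'\mapsto a'\ot E(g)b',$$
which are well defined because $E$ is natural. We obtain
$$ebae=e^2,\qquad a\ot eb=a\ot b.$$
Applying $E$ to the first of these gives $e^3=e^2$, so $p=e^2$ is an idempotent
of $\C$. The second gives $aeb=1$, whence
$$\delta=(a\ot eb)\,aeb=a\ot e^2b=ap\ot pb.$$
It follows that $(ap)(pb)=1$, and we also have $(pb)(ap)=e(ebae)e=p$. Therefore
$ap$ and $pb$ are inverse isomorphisms between the comodules $\F(X)$ and $H$,
where $X$ is the image of $p$.
\end{proof}

\subsection{$\C$-algebras}

To enlarge the base ring of a fiber functor we regard the functor as an algebra
in the following monoidal category, which is due to Tambara \cite{tambara}; see
also \cite{ps}.

\begin{defn}
A \emph{Tambara module} is a biadditive functor $P:\C^{\rm op}\times\C\to\Ab$
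together with additive maps $P(X,Y)\to P(X\ot Z,Y\ot Z)$, $f\mapsto f\ot Z$.
These maps are required to be natural in $X$ and $Y$, to satisfy $f\ot I=f$ and
$(f\ot Z)\ot Z'=f\ot(Z\ot Z')$, and to satisfy
\begin{equation}\label{eq_inter}
(Y\ot g)(f\ot Z)=(f\ot Z')(X\ot g)\qquad\mbox{for $g:Z\to Z'$ in $\C$.}
\end{equation}
Here elements of $P(X,Y)$ are written as arrows from $X$ to $Y$. A morphism of
Tambara modules is a natural transformation commuting with all $-\ot Z$.
\end{defn}

Tambara modules form a monoidal category with the product
$$(P\odot Q)(X,Y)=P(-,Y)\otc Q(X,-),$$
on which $-\ot Z$ acts diagonally. The unit is $\C(-,-)$, and $\odot$ commutes
with direct sums. We call a monoid $A$ in this category a \emph{$\C$-algebra}.
Thus $A$ is an additive category with the same objects as $\C$, equipped with a
functor $\C\to A$ which is the identity on objects and with an extension of the
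right action of $\C$ on itself. For $x\in A(I,I)$ put $x_X=x\ot X\in A(X,X)$. By
\eqref{eq_inter} these elements commute with the morphisms of $\C$. We say that
$A$ is \emph{admissible} if every object is a retract of $I$ in $A$.

\begin{lem}\label{lem_functor}
Let $A$ be admissible and $R=A(I,I)$. Make $\F(X)=A(I,X)$ an $R$-bimodule by
$x\cdot m\cdot y=x_Xmy$. Then $\F$ is a monoidal functor $\C\to\Rig(R)$, and
$\Hom_R(\F X,\F Y)=A(X,Y)$.
\end{lem}

\begin{proof}
Morphisms of $\C$ induce bimodule maps by \eqref{eq_inter}. Since $X$ is a
retract of $I$, the right module $\F(X)$ is a summand of $R$. The maps
$$\F(X)\ot_R\F(Y)\to\F(X\ot Y),\qquad m\ot n\mapsto(m\ot Y)n,$$
are natural, associative and unital bimodule maps. These maps, and the maps
$A(X,Y)\to\Hom_R(\F X,\F Y)$, are natural in $X$ with respect to all morphisms of
$A$. They are bijective for $X=I$, hence for every $X$.
\end{proof}

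\subsection{Existence of fiber functors}

For a functor $G$ with values in $\Ab$ put
$G^+=\Hom_{\mathbb Z}(G,\mathbb Q/\mathbb Z)$. An exact functor $G$, of either
variance, on a small abelian category is a filtered colimit of representable
functors. So tensoring with $G$ over $\C$ is exact, and by adjunction $G^+$ is
injective in the category of all additive functors of its variance.

\begin{pro}\label{pro_start}
Let $\C$ be abelian, with tensor product exact in each variable. There is an
admissible $\C$-algebra $A$ such that
\begin{enumerate}
\item the functor $\C\to A$ is faithful;
\item every short exact sequence of $\C$ becomes split exact in $A$;
\item $A(-,I)$ is injective among contravariant functors $\C\to\Ab$.
\end{enumerate}
\end{pro}

\begin{proof}
Choose an exact faithful contravariant functor $\Psi_0:\C\to\Ab$, and put
$$\Psi(W)=\bigoplus_{(X_1,\dots,X_n)}\Psi_0(X_1\ot\cdots\ot X_n\ot W).$$
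The sum runs over all finite sequences of objects, the empty one included. Then
$\Psi$ is exact and faithful, so $M=\Psi^+$ is exact, faithful and injective. Put
$M_X=M(X\ot-)$. The sequences ending in $X$ exhibit $M_X$ as a direct summand of
$M=M_I$. In particular $M_X$ is injective. Define
$$A(X,Y)=\Nat(M_X,M_Y),\qquad(f\ot Z)_W=f_{Z\ot W},$$
and send a morphism $h$ of $\C$ to $M(h\ot-)$. Equation \eqref{eq_inter} is the
naturality of $f$. Thus $A$ is an admissible $\C$-algebra, and (i) holds because
$M$ is faithful.

If $0\to X'\to X\to X''\to0$ is exact, so is
$0\to M_{X'}\to M_X\to M_{X''}\to0$. This sequence splits because $M_{X'}$ is
injective, which proves (ii). Finally $A(X,I)=(\Psi\otc M_X)^+$, and the functor
$X\mapsto\Psi\otc M_X$ is exact by (ii). This proves (iii).
\end{proof}

Together with Lemma \ref{lem_functor}, this already gives a fiber functor on
$\C$. For additive categories we start from a simpler algebra.

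\begin{lem}\label{lem_start}
For any $\C$ there is an admissible $\C$-algebra $A$ such that the maps
$\C(X,Y)\to A(X,Y)$ have additive left inverses natural in $X$ and $Y$.
\end{lem}

\begin{proof}
In the category of formal direct sums of objects of $\C$ let
$M=\bigoplus X_1\ot\cdots\ot X_n$, the sum running over all finite sequences. Put
$A(X,Y)=\Hom(M\ot X,M\ot Y)$. Each $M\ot X$ is a summand of $M$. The left inverse
takes the matrix entry whose row and column are the empty sequence.
\end{proof}

\subsection{Generators and relations}\label{sec_rules}

Let $A$ be a $\C$-algebra. Fix a set of letters, each of which has an ordinal
\emph{index}. For a word $w$ of length $n\geq0$ let $T_w$ be a copy of
$A^{\odot(n+1)}$, and put $T=\bigoplus_wT_w$. We write a pure tensor in
$T_{\ell_1\cdots\ell_n}$ as $f_0\ell_1f_1\cdots\ell_nf_n$. Concatenating words and
composing the two adjacent factors makes $T$ a $\C$-algebra containing
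$T_\emptyset=A$. A letter $\ell$ is identified with $1\ot1\in T_\ell(I,I)$. Note
that
\begin{equation}\label{eq_cut}
T_{w_1\ell w_2}=T_{w_1}\odot T_{w_2}.
\end{equation}
The \emph{words of} an element of $T$ are those at which its component is nonzero.
Its \emph{support} is the finite set of indices appearing in these words. A word
is \emph{over} a set $J$ of ordinals if all its indices lie in $J$.

\begin{defn}
A \emph{rule} consists of a word $\ell w\ell'$, called its \emph{leading word},
where $\ell,\ell'$ are letters, and a morphism of Tambara modules
$\varphi:T_w\to T$. We require that the values of $\varphi$ involve only letters
of index smaller than that of $\ell$. The rule stands for the relations
$$\ell f\ell'=\varphi(f),\qquad f\in T_w(X,Y),\quad X,Y\in\C.$$
A set of rules is \emph{unambiguous} if distinct rules have distinct leading
words, and distinct occurrences of leading words in any word are disjoint. A word
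is \emph{reduced} if no leading word occurs in it.
\end{defn}

The ideal generated by the relations is stable under $-\ot Z$, so the quotient is
again a $\C$-algebra. The next lemma is the simplest case of Bergman's diamond
lemma \cite{bergman}, in our setting.

\begin{lem}\label{lem_diamond}
Let $B$ be the quotient of $T$ by an unambiguous set of rules. Then
$\bigoplus_{w\ \mathrm{reduced}}T_w\to B$ is an isomorphism of Tambara modules.
\end{lem}

\begin{proof}
Let the weight of a word with indices $\alpha_1,\dots,\alpha_n$ be the natural
(commutative) sum of the ordinals $\omega^{\alpha_i}$. An occurrence of a leading
word in $w=w_1\ell w_0\ell'w_2$ defines a \emph{reduction}
$$r:T_w=T_{w_1}\odot T_{w_0}\odot T_{w_2}\to T,\qquad
f_1\ot f_0\ot f_2\mapsto f_1\varphi(f_0)f_2.$$
The words of its values have smaller weight than $w$.

By induction on the weight we define $\rho$ on $T_w$ to be the identity if $w$ is
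reduced, and to be $\rho r$, for a reduction $r$ of $w$, otherwise. This does not
depend on $r$. Indeed, two reductions $r,r'$ act on disjoint occurrences. If $r''$
denotes the map replacing both, then $\rho r=\rho r''=\rho r'$ by the induction
hypothesis.

The ideal of relations is spanned by the elements $f-r(f)$, so $\rho$ vanishes on
it. By induction it contains $f-\rho(f)$ for all $f$. Hence $\rho$ induces the
required inverse.
\end{proof}

We call $\rho(f)$ the \emph{normal form} of $f$. Elements of $B$ will be
identified with their normal forms.

\subsection{Colorings}

For sets of ordinals we write $K<K'$ if each element of $K$ is smaller than each
element of $K'$. Let $\lambda$ be an infinite regular cardinal and
$\kappa=\lambda^{++}$. We use the following theorem of Shelah \cite{shelah}, which
is part of the principle $\mathrm{Pr}_1(\kappa,\kappa,\kappa,\lambda)$; see also
\cite{rinot}.

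\smallskip
\emph{There is a function $d$, defined on the pairs $\alpha<\beta<\kappa$ and with
values in $\kappa$, with the following property. For every $\gamma<\kappa$, every
family of $\kappa$ pairwise disjoint nonempty finite subsets of $\kappa$ has
members $K<K'$ such that $d$ is constantly $\gamma$ on $K\times K'$.}
\smallskip

It is known, also from Shelah's work, that one can then prescribe arbitrary
patterns. We recall the argument.

\begin{lem}\label{lem_color}
Let $\Lambda$ be a nonempty set of cardinality at most $\kappa$. There is a
function $c$ on the pairs $\alpha<\beta<\kappa$, with values in $\Lambda$, having
the following property. Given a family of $\kappa$ pairwise disjoint $m$-element
subsets of $\kappa$ and an $m\times m$ matrix $(h_{ij})$ over $\Lambda$, there are
members $\{\alpha_1<\dots<\alpha_m\}<\{\beta_1<\dots<\beta_m\}$ with
$c(\alpha_i,\beta_j)=h_{ij}$ for all $i,j$.
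\end{lem}

\begin{proof}
Choose distinct functions $r_\alpha:\lambda^+\to\{0,1\}$, $\alpha<\kappa$. There
are at most $\kappa$ pairs $(D,g)$ with $D\subset\lambda^+$ finite and
$g:\{0,1\}^D\times\{0,1\}^D\to\Lambda$, so we may use these pairs as the values
of $d$. If $d(\alpha,\beta)=(D,g)$, put
$c(\alpha,\beta)=g(r_\alpha|_D,r_\beta|_D)$.

For each member of the given family choose a finite $D$ on which
$r_{\alpha_1},\dots,r_{\alpha_m}$ have distinct restrictions. On a subfamily of
size $\kappa$, the set $D$ and the sequence $q_1,\dots,q_m$ of restrictions are
constant. Choose $g$ with $g(q_i,q_j)=h_{ij}$, and apply Shelah's theorem to this
subfamily and the value $(D,g)$.
\end{proof}

\section{The realization theorems}

\subsection{Construction of the ring}\label{sec_ring}

Let $A$ be an admissible $\C$-algebra. Choose an infinite regular cardinal
$\lambda$ which bounds, for every $n\geq1$, the cardinality of $A^{\odot n}(I,I)$
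and the number of morphisms of Tambara modules $A^{\odot n}\to A$. Put
$\kappa=\lambda^{++}$. For each $\alpha<\kappa$ take four letters
$u_\alpha,v_\alpha,s_\alpha,t_\alpha$ of index $\alpha$, and form $T$ as in
Subsection \ref{sec_rules}. Let $c$ be given by Lemma \ref{lem_color} for
$\Lambda=T(I,I)\sqcup\{*\}$. The value $*$ will mean that no relation is imposed.

\smallskip
\emph{Rules of the first kind.} Whenever $\alpha<\beta$ and $c(\alpha,\beta)$ is
an element $x\in T(I,I)$ with support below $\alpha$, we impose
\begin{equation}\label{eq_rule1}
u_\alpha fv_\beta=x_Yf,\qquad f\in A(X,Y).
\end{equation}
The leading word is $u_\alpha v_\beta$.

\smallskip
\emph{Rules of the second kind.} There are at most $\kappa$ pairs
$(\Omega,\varphi)$, where $\Omega$ is a finite set of words and
$\varphi:\bigoplus_{w\in\Omega}T_w\to A$ is a morphism of Tambara modules. List
them as $(\Omega'_\gamma,\varphi_\gamma)$, $\gamma<\kappa$, each pair appearing
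$\kappa$ times. By recursion on $\gamma$, let $\Omega_\gamma$ consist of those
words of $\Omega'_\gamma$ which have all indices below $\gamma$ and contain no
leading word of a rule introduced so far. For each $w\in\Omega_\gamma$ we impose
\begin{equation}\label{eq_rule2}
t_\gamma fs_\gamma=\varphi_\gamma(f),\qquad f\in T_w(X,Y).
\end{equation}
The leading word is $t_\gamma ws_\gamma$. Rules introduced at stage $\gamma$ or
later involve an index $\geq\gamma$, so $w$ is reduced for the whole set of rules.
The form of these relations is borrowed from Toeplitz algebras, cf.\
\cite{pimsner}.

\begin{lem}
This set of rules is unambiguous.
\end{lem}

\begin{proof}
Distinct occurrences of the first kind cannot meet. Consider an occurrence of
$t_\gamma ws_\gamma$. An occurrence of the first kind, or of the second kind with
end letters of index smaller than $\gamma$, contains neither $t_\gamma$ nor
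$s_\gamma$. If it met the given occurrence it would lie inside the reduced word
$w$, which is impossible. Finally, suppose that two occurrences with end letters
$t_\gamma,s_\gamma$ meet. Neither has an interior letter of index $\gamma$, so
they begin at the same place, and then they end at the same place.
\end{proof}

Let $B$ be the quotient of $T$ by these rules. By Lemma \ref{lem_diamond}, the
subalgebra $A$ is a direct summand of the Tambara module $B$. The algebra $B$ is
admissible because $A$ is. From now on
$$R=B(I,I),\qquad\F=B(I,-):\C\to\Rig(R),\qquad L=\coend(\F).$$

Call a set $J\subset\kappa$ \emph{closed} if
\begin{enumerate}
\item for each rule \eqref{eq_rule1} with $\alpha,\beta\in J$, the support of $x$
lies in $J$;
\item for each $\gamma\in J$, the words of $\Omega_\gamma$ are over $J$.
\end{enumerate}
Reductions of words over a closed set $J$ produce only words over $J$. We shall
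use condition (ii) in the following form.

\smallskip
\noindent$(\dagger)$ \emph{If $J$ is a union of closed sets, then a leading word
of the second kind whose first or last letter has index in $J$ is a word over
$J$.}

\begin{lem}
Every finite subset of $\kappa$ lies in a finite closed set.
\end{lem}

\begin{proof}
At each step treat the largest element $\alpha$ of the current set which has not
yet been treated. Add the indices of the words of $\Omega_\alpha$, and the
supports required by (i) for those $\beta>\alpha$ which are in the set. This adds
finitely many ordinals, all smaller than $\alpha$. The treated ordinals decrease
strictly, so the process stops, and its result is closed.
\end{proof}

\subsection{Left rigid bimodules are comodules}

Each $x\in R$ defines a map of $R$-bimodules
$$\langle x,-\rangle:L\to R,\qquad\langle x,a\ot b\rangle=a\,x_Y\,b,$$
where $a\in B(Y,I)$ and $b\in B(I,Y)$. The bimodule structure on $L$ is that of
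the coring, given by composition on the two sides. In Sweedler's notation,
\begin{equation}\label{eq_pair}
\langle1,l\rangle=\varepsilon(l),\qquad
\langle xy,l\rangle=\sum_{(l)}\langle x,l_{(1)}\rangle\langle y,l_{(2)}\rangle.
\end{equation}
Hence every right $L$-comodule is an $R$-bimodule, with left action
\begin{equation}\label{eq_left}
x\cdot h=\sum_{(h)}h_{(0)}\langle x,h_{(1)}\rangle.
\end{equation}
On $\F(X)$ this is the action of Lemma \ref{lem_functor}.

\begin{lem}\label{lem_separate}
The maps $\langle x,-\rangle$, $x\in R$, are jointly injective on $L$. The maps
$l\ot l'\mapsto\langle x,l\rangle\langle y,l'\rangle$, $x,y\in R$, are jointly
injective on $L\ot_RL$.
\end{lem}

\begin{proof}
By Subsection \ref{sec_coring} and Lemmas \ref{lem_functor} and
\ref{lem_diamond},
$$L\ot_RL=(B\odot B\odot B)(I,I)
=\bigoplus(T_{w_1}\odot T_{w_2}\odot T_{w_3})(I,I),$$
where $w_1,w_2,w_3$ run over the reduced words. Given an element of this sum,
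choose a finite closed set $J$ such that all words involved in it are over $J$.
Take $\gamma\notin J$ and $x=y=s_\gamma$. The component at $(w_1,w_2,w_3)$ is then
mapped to $T_{w_1s_\gamma w_2s_\gamma w_3}(I,I)$ by the identification
\eqref{eq_cut}.

The words $w_1s_\gamma w_2s_\gamma w_3$ with $w_i$ over $J$ are pairwise distinct.
They are also reduced. Indeed, a leading word occurring in one of them would
contain $s_\gamma$, so it would be of the second kind. Its first letter would
belong to some $w_i$, contradicting $(\dagger)$. Thus a nonzero element has a
nonzero image. The proof for $L$ is the same, with two words in place of three.
\end{proof}

The following proposition is the central step.

\begin{pro}\label{pro_linear}
Let $\theta:R\to M_n(R)$ be a ring homomorphism, not necessarily unital. There are
elements $l_{ij}\in L$ such that $\theta(y)_{ij}=\langle y,l_{ij}\rangle$ for all
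$y\in R$.
\end{pro}

\begin{proof}
Words, supports and normal forms of matrices are understood entrywise.

\emph{Step 1: a uniform family of generators.} For $\alpha<\kappa$ let $U_\alpha$
and $V_\alpha$ be the normal forms of $\theta(u_\alpha)$ and $\theta(v_\alpha)$.
Choose a finite closed set $J_\alpha$ containing $\alpha$ and their supports. By
the $\Delta$-system lemma there are a set $S\subset\kappa$ of size $\kappa$ and a
finite set $J$ such that $J_\alpha=J\sqcup K_\alpha$ for $\alpha\in S$, with the
$K_\alpha$ pairwise disjoint. After shrinking $S$, we may assume that
$J<K_\alpha$, that $\alpha\in K_\alpha$, and that all $K_\alpha$ have the same
size $m$.

Relabel $J_\alpha$ increasingly by $1,\dots,|J|+m$. Record the label of $\alpha$,
the matrices $U_\alpha,V_\alpha$, and the finitely many rules whose leading words
are over $J_\alpha$. By the choice of $\lambda$ there are at most $\lambda$
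possible records. We may therefore assume that all $\alpha\in S$ have the same
record.

\emph{Step 2: a uniform product.} Let $\alpha,\beta\in S$ with
$K_\alpha<K_\beta$, and put $J_{\alpha\beta}=J_\alpha\cup J_\beta$. Consider only
the rules whose leading word is over $J_\alpha$ or over $J_\beta$. They form an
unambiguous set. Let $N_{\alpha\beta}$ be the normal form, with respect to this
set, of the product $U_\alpha V_\beta$ computed in $T$. Its words are over
$J_{\alpha\beta}$. By Step 1, $N_{\alpha\beta}$ does not depend on
$(\alpha,\beta)$, up to the increasing relabeling of $J_{\alpha\beta}$. This
relabeling fixes $J$ and respects the positions of $\alpha$ and $\beta$.

In each word of $N_{\alpha\beta}$, the letters with index in $K_\alpha$ precede
those with index in $K_\beta$. This is clear for $U_\alpha V_\beta$. It is
preserved by our reductions, since a reduction can create a letter with index in
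$K_\alpha$ (resp.\ $K_\beta$) only in place of a leading word whose first letter
has index in $K_\alpha$ (resp.\ $K_\beta$). In particular, $u_\alpha v_\beta$
occurs at most once in each word of $N_{\alpha\beta}$.

Let $z$ be the sum of the components of $N_{\alpha\beta}$ at the words over $J$.
Consider also the components at the words $w_1u_\alpha v_\beta w_2$ with $w_1,w_2$
over $J$, and write the $(i,j)$ entry of their sum as a finite sum
$$\sum_q a_q\,u_\alpha f_qv_\beta\,b_q.$$
Here $f_q$ is a morphism of $A$, and $a_q,b_q$ have support in $J$. By the
uniformity just noted, $z$ is independent of $(\alpha,\beta)$, and the same
$a_q,f_q,b_q$ serve for all $(\alpha,\beta)$. Put
$$l'_{ij}=\sum_q a_q\ot f_qb_q\in L.$$

\emph{Step 3: prescribing the product.} Fix $\nu\notin J$ such that $\Omega_\nu$
consists of the empty word and $\varphi_\nu=\id_A$. Then $t_\nu s_\nu=1$ in $R$.
Let $y\in R$ be arbitrary, and put $x=s_\nu yt_\nu$. If $w$ is reduced then so is
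$s_\nu wt_\nu$, because no leading word begins with a letter $s$ or ends with a
letter $t$. Hence the words of $x$ have this form.

Only fewer than $\kappa$ of the sets $K_\alpha$ fail to lie above $\nu$ and above
the supports of $x$ and $\theta(x)$. Apply Lemma \ref{lem_color} to the remaining
ones. We obtain $\alpha,\beta\in S$ with $K_\alpha<K_\beta$ such that
$c(\alpha,\beta)=x$, and $c$ has the value $*$ on the rest of
$K_\alpha\times K_\beta$. The rule \eqref{eq_rule1} is imposed for this pair.
Therefore $u_\alpha v_\beta=x$ in $R$, and $N_{\alpha\beta}$ represents
$\theta(x)$.

Let $N'$ be obtained from $N_{\alpha\beta}$ by applying this rule in each word
which contains $u_\alpha v_\beta$. We claim that all words of $N'$ are reduced. By
$(\dagger)$ and the choice of $\alpha,\beta$, every leading word over
$J_{\alpha\beta}$ other than $u_\alpha v_\beta$ is over $J_\alpha$ or over
$J_\beta$. So the words which were left unchanged are reduced. The other words of
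$N'$ have the form
$$w_1\,(s_\nu wt_\nu)\,w_2,$$
where all three factors are reduced and $w_1,w_2$ are over $J_{\alpha\beta}$. A
leading word occurring here must meet the middle factor and one of $w_1,w_2$. It
then contains $s_\nu$ or $t_\nu$, so it is of the second kind, and one of its end
letters lies in $w_1$ or $w_2$. By $(\dagger)$ it is over $J_{\alpha\beta}$. This
is impossible, as $\nu\notin J_{\alpha\beta}$. The claim follows.

\emph{Step 4: comparison of normal forms.} By Step 3, $N'$ is the normal form of
$\theta(x)$. The support of $\theta(x)$ does not meet $K_\alpha\cup K_\beta$, so
we may discard all components of $N'$ at words having an index in this set. The
support of $x$ does not meet this set either. What remains therefore comes exactly
from the components singled out in Step 2, and we obtain
$$\theta(s_\nu yt_\nu)_{ij}=z_{ij}+\langle s_\nu yt_\nu,l'_{ij}\rangle.$$
Neither $z$ nor $l'_{ij}$ depends on $y$. Taking $y=0$ gives $z=0$. Finally,
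$$\theta(y)=\theta(t_\nu)\,\theta(s_\nu yt_\nu)\,\theta(s_\nu).$$
Each entry of the right-hand side is a finite sum of terms $a\,y_Y\,b$, with
$Y,a,b$ independent of $y$. This is the assertion.
\end{proof}

\begin{thm}\label{thm_comod}
The functor $\comodL\to\Rig(R)$ defined by \eqref{eq_left} is an equivalence.
\end{thm}

\begin{proof}
Let $H$ be a f.g.\ projective right module. Since $H$ is a summand of some $R^n$,
the maps of Lemma \ref{lem_separate} induce jointly injective families of maps
$H\ot_RL\to H$ and $H\ot_RL\ot_RL\to H$.

Our functor is clearly faithful. Let $f:H\to H'$ be a bimodule map between objects
of $\comodL$. The maps $\delta_{H'}f$ and $(f\ot\id)\delta_H$ agree after
composition with each $\id\ot\langle x,-\rangle$, so they are equal. Thus the
functor is full.

Let $H\in\Rig(R)$, and choose dual bases $h_i\in H$, $\eta^i\in\Hom_R(H,R)$,
$1\leq i\leq n$. The formula $\theta(x)_{ij}=\eta^i(xh_j)$ defines a ring
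homomorphism $R\to M_n(R)$. Take $l_{ij}$ from Proposition \ref{pro_linear} and
put
$$\delta(h)=\sum_{i,j}h_i\ot l_{ij}\,\eta^j(h).$$
This map is right $R$-linear, and $(\id\ot\langle x,-\rangle)\delta(h)=xh$. The
case $x=1$ is the counit axiom. By \eqref{eq_pair}, pairing with $x,y$ sends
$(\delta\ot\id)\delta(h)$ to $x(yh)$ and $(\id\ot\Delta)\delta(h)$ to $(xy)h$.
Hence $\delta$ is coassociative. It is a coaction which induces the given left
action on $H$.
\end{proof}

\subsection{Abelian and additive categories}\label{sec_main}

\begin{thm}\label{thm_main}
For an essentially small abelian monoidal category $\C$ the following conditions
are equivalent:
\begin{enumerate}
\item the tensor product of $\C$ is exact in each variable;
\item there are a ring $R$ and an exact faithful monoidal functor $\C\to\RBimod$
with values in $\Rig(R)$;
\item there are a ring $R$ and an exact, fully faithful monoidal functor
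$\C\to\RBimod$ whose essential image is $\Rig(R)$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i). Apply the construction of Subsection \ref{sec_ring} to the algebra $A$
of Proposition \ref{pro_start}. Short exact sequences of $\C$ become split exact
in $A$, hence in $B$, so $\F$ is exact. It is faithful because $\C\to A$ and
$A\to B$ are. By Proposition \ref{pro_descent}(i) and Theorem \ref{thm_comod},
both functors
$$\C\longrightarrow\comodL\longrightarrow\Rig(R)$$
are equivalences. Their composite is the monoidal functor $\F$. This proves (iii),
which obviously implies (ii).

Assume (ii). A short exact sequence of left rigid bimodules splits as a sequence
of right modules, so it stays exact under $-\ot_RH$ for any bimodule $H$. It stays
exact under $H\ot_R-$ if $H$ is left rigid. An exact faithful functor reflects
exactness, and (i) follows.
\end{proof}

\begin{thm}\label{thm_additive}
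An additive monoidal category $\C$ is monoidally equivalent to $\Rig(R)$ for some
ring $R$ if and only if it is essentially small and idempotent complete.
\end{thm}

\begin{proof}
The category $\Rig(R)$ has both properties. Conversely, apply the construction of
Subsection \ref{sec_ring} to the algebra $A$ of Lemma \ref{lem_start}. The
projection $B\to T_\emptyset=A$, followed by the left inverses of that lemma,
gives maps $E$ as in Proposition \ref{pro_descent}(ii). Now use Theorem
\ref{thm_comod}.
\end{proof}

\begin{rem}
In both theorems the center of $R$ is $\End(I)$, and the Picard group of $R$ is
the group of invertible objects of $\C$. Suppose that $\C$ is linear over a
commutative ring $k$, with bilinear tensor product. Then $k\to\End(I)$ makes $R$ a
$k$-algebra. By \eqref{eq_inter} the left and right actions of $k$ on $\F(X)$
agree, and $\F$ is $k$-linear. In Theorem \ref{thm_main}(iii) the functor also
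induces isomorphisms on $\Ext^1$, because $\Rig(R)$ is closed under extensions in
$\RBimod$.
\end{rem}

\subsection{Rigid categories}

When $\C$ has left and right duals, the rules of the second kind also control the
subbimodules of $\F(X)$.

\begin{thm}\label{thm_rigid}
Let $\C$ be an essentially small abelian rigid monoidal category. There are a ring
$R$ and an exact monoidal functor $\F:\C\to\RBimod$ such that
\begin{enumerate}
\item $\F$ is an equivalence of $\C$ with $\Rig(R)$;
\item an $R$-bimodule is f.g.\ projective as a right module if and only if it is
f.g.\ projective as a left module;
\item if $X$ has finite length, the subbimodules of $\F(X)$ are exactly the
$\F(X')$ for subobjects $X'\subset X$.
\end{enumerate}
In particular, if the unit of $\C$ is simple, then $R$ is a simple ring.
\end{thm}

\begin{proof}
Rigidity makes the tensor product exact. Take $A,B,R,\F$ as in the proof of
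Theorem \ref{thm_main}. Then (i) holds.

The bimodules which are f.g.\ projective on the left are exactly the duals
$\Hom_R(H,R)$ of the left rigid bimodules $H$. A monoidal functor preserves duals,
so by (i) these are the bimodules isomorphic to some $\F(X^*)$. Every object of
$\C$ is isomorphic to some $X^*$. This proves (ii).

For (iii), let $Y^\vee$ denote the dual of $Y$ with structure maps
$\ev:Y\ot Y^\vee\to I$ and $\db:I\to Y^\vee\ot Y$. For any Tambara module $P$,
equation \eqref{eq_inter} shows that
$$P(X,Y)\to P(X\ot Y^\vee,I),\qquad f\mapsto\tilde f=\ev\,(f\ot Y^\vee),$$
is bijective, with inverse $g\mapsto(g\ot Y)(X\ot\db)$. Under these bijections,
again by \eqref{eq_inter}, each structure map of $P$ becomes precomposition with a
morphism of $\C$ which does not depend on $P$. Consequently every natural
transformation $P(-,I)\to Q(-,I)$ extends to a morphism of Tambara modules
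$P\to Q$.

Let $m\in\F(Y)$ lie in no $\F(Y')$ with $Y'$ a proper subobject of $Y$. We show
that $m$ generates $\F(Y)$ as a bimodule. First, the natural transformation
$$\C(-,Y^\vee)\to B(-,I),\qquad h\mapsto\tilde mh,$$
is a monomorphism. Indeed, by rigidity we may write $h$ as the transpose of a
morphism $g:Y\to W$ of $\C$, and then $\tilde mh=\widetilde{gm}$. If this is zero,
then $m\in\F(\Ker g)$, so $g=0$.

Let $\pi\in A(I,Y)$ be a split epimorphism. By Proposition \ref{pro_start}(iii)
there is a natural transformation $B(-,I)\to A(-,I)$ sending $\tilde m$ to
$\tilde\pi$. It extends to a morphism of Tambara modules $\varphi:B\to A$ with
$\varphi(m)=\pi$. Let $\Omega$ be the set of words of $m$. The pair formed by
$\Omega$ and the restriction of $\varphi$ occurs in our list at some $\gamma$
above the support of $m$. Since the words of $m$ are reduced,
$\Omega_\gamma=\Omega$, and \eqref{eq_rule2} gives
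$$t_\gamma\cdot m\cdot s_\gamma=\pi.$$
The element $\pi$ generates $\F(Y)$ as a right module, so $m$ generates it as a
bimodule.

Now let $X$ have finite length and let $H\subset\F(X)$ be a subbimodule. For
$m\in H$ choose a minimal subobject $X_m\subset X$ with $m\in\F(X_m)$. We have
just shown that $\F(X_m)\subset H$. The sum $X'$ of all the $X_m$ is a finite sum,
so $H=\F(X')$ by exactness. This proves (iii). The last assertion is the case
$X=I$.
\end{proof}

We finally return to Hopf algebroids. By a \emph{representative function} on a
ring $R$ we mean a map $R\to R$ of the form $x\mapsto\eta(xh)$, where
$H\in\Rig(R)$, $h\in H$ and $\eta\in\Hom_R(H,R)$. In \cite{hai2} the Hopf
algebroid is built from a category and a fiber functor. For our rings it is
determined by the base ring alone.

\begin{cor}\label{cor_final}
Let $k$ be a field, and let $\C$ be a small locally finite $k$-linear abelian
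rigid monoidal category with simple unit and $\End(I)=k$. There is a simple ring
$R$ with center $k$ such that $\Rig(R)$ is a Serre subcategory of $\RBimod$ and is
equivalent to $\C$ as a $k$-linear monoidal category. The representative functions
on $R$ form a Hopf algebroid $L$ over $R$, and $\C$ is monoidally equivalent to
$\comodL$.
\end{cor}

\begin{proof}
The first assertion follows from Theorem \ref{thm_rigid} and the remark in
Subsection \ref{sec_main}. Since scalars are morphisms of $\C$, the coring
$L=\coend(\F)$ is the same whether it is formed over $\mathbb Z$ or over $k$. By
\cite[Subsection 2.2]{hai2}, the $\coend$ of a monoidal functor from a rigid
category to $\RBimod$ is a Hopf algebroid, and the induced functor
$\C\to\comodL$ is monoidal. This functor is an equivalence by Proposition
\ref{pro_descent}. By Lemma \ref{lem_separate} the map
$l\mapsto\langle-,l\rangle$ is injective. Its image consists of the representative
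functions of the bimodules $\F(X)$, and these are all the representative functions
on $R$.
\end{proof}

The corollary applies, for instance, to every fusion category, to the
finite-dimensional representations of any affine group scheme over $k$, and to the
finite-dimensional comodules over any Hopf algebra with bijective antipode.

\begin{thebibliography}{99}

\bibitem{bergman} G.~M. Bergman, The diamond lemma for ring theory,
\emph{Adv. Math.} 29 (1978), 178--218.

\bibitem{bhp} A.~Brothier, M.~Hartglass and D.~Penneys, Rigid $C^*$-tensor
categories of bimodules over interpolated free group factors,
\emph{J. Math. Phys.} 53 (2012), 123525.

\bibitem{corner} A.~L.~S. Corner, Every countable reduced torsion-free ring is an
endomorphism ring, \emph{Proc. London Math. Soc.} (3) 13 (1963), 687--710.

\bibitem{deligne} P.~Deligne, Cat\'egories tannakiennes, in \emph{The Grothendieck
Festschrift II}, Birkh\"auser, 1990, 111--195.

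\bibitem{dr} S.~Doplicher and J.~E. Roberts, A new duality theory for compact
groups, \emph{Invent. Math.} 98 (1989), 157--218.

\bibitem{fr} S.~Falgui\`eres and S.~Raum, Tensor $C^*$-categories arising as
bimodule categories of $\mathrm{II}_1$ factors, \emph{Adv. Math.} 237 (2013),
331--359.

\bibitem{fv} S.~Falgui\`eres and S.~Vaes, The representation category of any
compact group is the bimodule category of a $\mathrm{II}_1$ factor,
\emph{J. Reine Angew. Math.} 643 (2010), 171--199.

\bibitem{hai1} Ph\`ung H\^o Hai, An embedding theorem for abelian monoidal
categories, \emph{Compositio Math.} 132 (2002), 27--48.

\bibitem{hai2} Ph\`ung H\^o Hai, Tannaka-Krein duality for Hopf algebroids,
\emph{Israel J. Math.} 167 (2008), 193--225.

\bibitem{hayashi} T.~Hayashi, A canonical Tannaka duality for finite semisimple
tensor categories, arXiv:math/9904073.

\bibitem{jt} G.~Janelidze and W.~Tholen, Facets of descent III: monadic descent
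for rings and algebras, \emph{Appl. Categ. Structures} 12 (2004), 461--477.

\bibitem{ps} C.~Pastro and R.~Street, Doubles for monoidal categories,
\emph{Theory Appl. Categ.} 21 (2008), 61--75.

\bibitem{pimsner} M.~Pimsner, A class of $C^*$-algebras generalizing both
Cuntz-Krieger algebras and crossed products by $\mathbb Z$, in \emph{Free
Probability Theory}, Fields Inst. Commun. 12, 1997, 189--212.

\bibitem{rinot} A.~Rinot, Complicated colorings, \emph{Math. Res. Lett.} 21
(2014), 1367--1388.

\bibitem{schaeppi} D.~Sch\"appi, The formal theory of Tannaka duality,
\emph{Ast\'erisque} 357 (2013).

\bibitem{shelah} S.~Shelah, Colouring and non-productivity of $\aleph_2$-c.c.,
\emph{Ann. Pure Appl. Logic} 84 (1997), 153--174.

\bibitem{ss} S.~Shelah and J.~Stepr\=ans, A Banach space on which there are few
operators, \emph{Proc. Amer. Math. Soc.} 104 (1988), 101--105.

\bibitem{szl} K.~Szlach\'anyi, Fiber functors, monoidal sites and Tannaka duality
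for bialgebroids, arXiv:0907.1578.

\bibitem{tambara} D.~Tambara, Distributors on a tensor category,
\emph{Hokkaido Math. J.} 35 (2006), 379--425.

\bibitem{yamagami} S.~Yamagami, $C^*$-tensor categories and free product
bimodules, \emph{J. Funct. Anal.} 197 (2003), 323--346.

\end{thebibliography}

\end{document}
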